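\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand*\Real{\mathbb{R}}
\newcommand*\Sphere{\mathbb{S}}
\newcommand*\dS{\mathcal{M}_{\mathrm{dS}}}
\newcommand*\jb[1]{\langle #1\rangle}
\newcommand*\dd{\mathrm{d}}
\newcommand*\cJ{\mathcal{J}}
\newcommand*\cB{\mathcal{B}}
\newcommand*\cN{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Stability of expanding constant-mean-curvature solutions]{A short
proof of the stability of expanding Lorentzian hypersurfaces of constant
positive mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
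\subjclass[2020]{35B35, 35B40, 35L45, 35L60, 53A10, 53C50}

\begin{abstract}
We give a short proof of Wong's theorem that the expanding, spherically
symmetric, time-like hypersurfaces of constant mean curvature in
$\Real^{1,d+1}$ are future stable under perturbations with no symmetry.
We keep his inverse-Gauss-map gauge, but evolve the \emph{shape operator}
in place of its inverse. The mean curvature condition is then linear, and
the Codazzi equations give a symmetric hyperbolic system with quadratic
nonlinearity. In conformal time this system lives on a bounded interval,
and its only singular term is a linear damping. The theorem therefore
follows from the energy inequality of the \emph{local} theory. No
Bel-Robinson tensor is needed, all backgrounds are treated at once, and
smallness is required only of $N>d/2+1$ derivatives.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
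This paper concerns time-like hypersurfaces $M$ of Minkowski space
$\Real^{1,d+1}$, $d\geq1$, whose mean curvature is a positive constant,
normalised to be $d+1$. Such a hypersurface is the history of a
relativistic membrane driven outward by a constant pressure. Locally it
is the graph of a solution to a quasilinear wave equation, so it is
determined by Cauchy data. The model example is de Sitter space
\[ \dS=\{\xi\in\Real^{1,d+1} : \xi\cdot\xi=1\}, \]
where the dot is the Minkowski product. It belongs to a family of
spherically symmetric solutions whose radius tends to infinity in the
future. We call these \emph{expanding}.

\begin{quest}\label{q}
Does a small, non-symmetric perturbation of an expanding solution exist
for all future time, and what does it converge to?
\end{quest}

\subsection{Some known results}
For vanishing mean curvature, the stability of the hyperplane is due to
Brendle \cite{Bre02} and Lindblad \cite{Lin04}, and rests on dispersion.
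In Question \ref{q} the spatial sections are compact, and decay has to
come from the expansion.

The question was answered by Wong \cite{Won14}. He showed that a perturbed
solution need not approach any single translate of the background, because
distant regions lose causal contact. He then proved that it does approach
a translate near each observer. His proof parametrises $M$ by the inverse
of its Gauss map and derives a divergence-curl system for the differential
$A$ of this parametrisation. Weighted energy estimates are obtained from a
variable-coefficient version of a Bel-Robinson tensor found in
\cite{Bre02}. The argument is carried out near $\dS$, and two ways of
passing to a general background are sketched. We know of no other proof.

The techniques used below have their own history. The reduction of future
stability to a finite-time problem by conformal rescaling goes back, for
de Sitter space in general relativity, to Friedrich \cite{Fri86}.
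Oliynyk \cite{Oli16} observed that the rescaled symmetric hyperbolic
system may be allowed a singular term of favourable sign; this has grown
into the Fuchsian method of \cite{BOO21}. A similar damping term appears
in \cite{KW13}. Friedrich and Nagy \cite{FN99} (see also \cite{Fri21})
extract symmetric hyperbolic equations from the Codazzi equations of a
time-like hypersurface, eliminating the time-time component by means of
the mean curvature, as we shall do. Symmetric systems with only quadratic
nonlinearities were found, in other variables, by Brenier \cite{Bre04}
for the Born-Infeld equations and by Duan \cite{Dua17} for extremal
surfaces.

\subsection{Main results and outline of paper}
We reprove the main theorem of \cite{Won14}, both in its analytic form
\cite[Theorem 9.1]{Won14} and in its geometric form
\cite[Theorem 1.4]{Won14}. The former is Theorem \ref{thm:main} below.
The latter reads roughly as follows.

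\begin{thm}\label{thm:rough}
Let $\breve M$ be an expanding spherically symmetric solution, and let
$M$ arise from a sufficiently small smooth perturbation of its Cauchy
data. Then $M$ is future global. On a tube of any fixed spatial size
around a future-inextendible time-like curve, $M$ converges to a
space-time translate of $\breve M$, which depends on the curve.
\end{thm}

The simplification comes from the choice of unknown. In Wong's gauge the
Codazzi equations are linear in $A$, but the condition $\tr A^{-1}=d+1$
is not. We use instead $\psi=A^{-1}-I$, which is exactly trace-free. It
satisfies the \emph{constant-coefficient} divergence-curl equations, with
each derivative $\nabla_\alpha$ replaced by
$\nabla_\alpha+\psi_\alpha^\mu\nabla_\mu$. Such a replacement does not
affect the symmetry of a first order system, so there is no energy tensor
to construct. In conformal time $s<\pi/2$, the components $U$ of
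$\psi/\cos s$ solve
\[ \bigl(J^\mu+\cos s\cdot(\text{linear in }U)\bigr)D_\mu U
   +d\tan s\,\Pi U=\sin s\cdot(\text{quadratic in }U), \]
where the $J^\mu$ are constant symmetric matrices, $J^0=I$, and $\Pi$ is
an orthogonal projection. The one unbounded term has a good sign and can
be discarded. Stability then becomes Gronwall's inequality on an interval
of length at most $\pi/2$. In particular we need no deformation tensors,
no estimate for a trace term, and no distinction between small and large
backgrounds.

Section \ref{sec:gauge} sets up the gauge, and Section \ref{sec:system}
derives the system. Section \ref{sec:energy} contains the estimate, and
Section \ref{sec:main} the theorem and its geometric consequences. No
result of \cite{Won14} or of Fuchsian theory is used. The analytic input
is local well-posedness and the Sobolev and Moser inequalities, recalled
in Appendix \ref{app}.

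\section{Inverse-Gauss-map gauge}\label{sec:gauge}
Let $\nabla$ be the Levi-Civita connection of $\dS$. Following
\cite{Won14}, suppose that the outward unit normal maps $M$
diffeomorphically onto a region of $\dS$, and let $X$ be the inverse map.
The tangent space of $M$ at $X(\xi)$ is $\xi^\perp=T_\xi\dS$. Hence
$A=\dd X$ is a field of automorphisms of $T\dS$, and $S=A^{-1}$ is the
shape operator of $M$, with the sign for which $S=I$ when $M=\dS$.

Any field of endomorphisms $A$ defines an $\Real^{1,d+1}$-valued one-form
$\theta(v)=Av$. The ambient derivative of a tangent field $w$ is
$\nabla_vw-(v\cdot w)\xi$, so
\begin{equation}\label{eq:dtheta}
\dd\theta(v,w)=(\nabla_vA)w-(\nabla_wA)v-(v\cdot Aw-w\cdot Av)\,\xi .
\end{equation}
Since $\dd X$ is closed, $A=I+\phi$ is self-adjoint and satisfies
\begin{equation}\label{eq:main}
\nabla_\alpha\phi_{\beta\gamma}=\nabla_\beta\phi_{\alpha\gamma},
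\qquad \tr\,(I+\phi)^{-1}=d+1 .
\end{equation}
Conversely, a symmetric solution of \eqref{eq:main} makes $\theta$
closed, and any primitive of $\theta$ is an immersion with unit normal
$\xi$ and mean curvature $d+1$.

\begin{rmk}
In \cite{Won14} the trace condition is a constraint on the data, and the
curl equation is paired with
$(A^{-2})^{\alpha\beta}\nabla_\alpha\phi_{\beta\gamma}=0$. Given the curl
equation, the latter says $\nabla_\gamma\tr A^{-1}=0$. The system studied
there is thus \eqref{eq:main}.
\end{rmk}

\subsection{Conformal time and notations}
Parametrise the future half of $\dS$ by
\[ \xi=(\tan s,\ \omega\sec s),\qquad 0\leq s<\pi/2,\quad
   \omega\in\Sphere^d . \]
We write $t=\tan s$, so that $\jb t=\sqrt{1+t^2}=\sec s$, and use $t$ and
$s$ interchangeably, with $t_0=\tan s_0$ and so on. Let
$e_0=(\sec s,\omega\tan s)$, and let $e_1,\dots,e_d$ be a local
orthonormal frame of the unit sphere, regarded as vectors in
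$\{0\}\times\Real^{d+1}$. Together they form an orthonormal frame of
$\dS$, to which all components refer. Greek indices run over $0,\dots,d$,
the indices $i,j,k$ run over $1,\dots,d$, and repeated indices are summed.

Through its components, a tensor on $\dS$ becomes a collection of
$s$-dependent tensors on the \emph{unit} sphere. The norm $|\cdot|$, the
inner product $(\cdot,\cdot)$, the connection $D$ and the spaces $H^m$,
$C^m$ are those of the unit sphere, and $D_0=\partial_s$. A field is
\emph{of class $H^m$} if it lies in $C^0_sH^m\cap C^1_sH^{m-1}$.

We have $D_\alpha\xi=\sec s\,e_\alpha$. The $s$-derivative of $e_0$ is
normal to $\dS$, and its derivative in the $i$th direction on the sphere
is $\tan s\,e_i$. Hence $\nabla_0e_\alpha=0$ and
$\nabla_ie_0=\sin s\,e_i$. For a symmetric two-tensor $h$ this gives
\begin{equation}\label{eq:nabla}
\begin{split}
\nabla_0h_{\alpha\beta}&=\cos s\,\partial_sh_{\alpha\beta},\\
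\nabla_kh_{ij}&=\cos s\,D_kh_{ij}
   -\sin s\,(\delta_{ki}h_{0j}+\delta_{kj}h_{0i}),\\
\nabla_kh_{0j}&=\cos s\,D_kh_{0j}-\sin s\,(h_{kj}+\delta_{kj}h_{00}).
\end{split}
\end{equation}

\subsection{Spherical symmetry}
A spherically symmetric solution $\breve\phi$ has the form
$\breve\phi e_i=\zeta e_i$, $\breve\phi e_0=(\zeta-\eta)e_0$, where
$\eta,\zeta$ depend only on $s$. Fix $t_1\geq0$. We call $\breve\phi$ a
\emph{background} if it is defined for $t\geq t_1$ and satisfies
$\zeta>-\frac1{d+1}$ there.

\begin{lem}\label{lem:background}
For a background, $|\breve\phi|\lesssim\cos^{d+1}s$, and the eigenvalues
of $\breve A=I+\breve\phi$ stay in a compact subset of $(0,\infty)$.
\end{lem}
\begin{proof}
The trace condition reads $1+\zeta-\eta=(1+\zeta)/(1+(d+1)\zeta)$. By
\eqref{eq:nabla}, the equation
$\nabla_0\breve\phi_{ij}=\nabla_i\breve\phi_{0j}$ reads
$\partial_s\zeta=-\eta\tan s$. For $q(\zeta)=\zeta(1+\zeta)^d$ these give
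$\partial_sq=-(d+1)q\tan s$, so
\begin{equation}\label{eq:integral}
\zeta(1+\zeta)^d=c\cos^{d+1}s .
\end{equation}
Now $q(0)=0$ and $q'>0$ on $(-\frac1{d+1},\infty)$. Thus $\zeta$ stays
between $\zeta(s_1)$ and $0$, and is $O(\cos^{d+1}s)$. Both claims follow.
\end{proof}

\section{A symmetric system for the shape operator}\label{sec:system}
\subsection{The reduced equations}
Let $\psi$ be symmetric and trace-free, put $S=I+\psi$ with
$Se_\alpha=S_\alpha^\mu e_\mu$, and define
\[ T_{\alpha\beta\gamma}=S_\alpha^\mu\nabla_\mu\psi_{\beta\gamma},\qquad
   K_{\alpha\beta\gamma}=T_{\alpha\beta\gamma}-T_{\beta\alpha\gamma}. \]
If $S$ has an inverse $A$, then $\nabla S=-S(\nabla A)S$, and therefore
\begin{equation}\label{eq:K}
K_{\alpha\beta\gamma}=-S_\alpha^\mu S_\beta^\nu S_\gamma^\lambda\,
 (\nabla_\mu A_{\nu\lambda}-\nabla_\nu A_{\mu\lambda}).
\end{equation}
So \eqref{eq:main} is equivalent to $K=0$. We single out the
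\emph{reduced equations}
\begin{equation}\label{eq:reduced}
K_{0ij}+K_{0ji}=0,\qquad K_{0j0}-K_{kjk}=0 .
\end{equation}

Write $\psi=\cos s\,W$. Since $W_{00}=W_{kk}$, the tensor $W$ is a linear
function of the pair
\[ U=(b,p),\qquad b_{ij}=W_{ij},\quad p_j=W_{0j}. \]
On such pairs define $J^0=I$ and
\[ J^kU=-\bigl(\tfrac12(\delta_{ki}p_j+\delta_{kj}p_i),\ b_{kj}\bigr),
   \qquad \Pi U=\bigl(\tfrac1d(\tr b)\,\delta_{ij},\ p_j\bigr). \]
Then $\Pi$ is an orthogonal projection commuting with $D$, and $J^k$ is
symmetric:
\begin{equation}\label{eq:J}
(J^kU,U')=-b'_{kj}p_j-b_{kj}p'_j .
\end{equation}
Call $(s,U)$ \emph{admissible} if $S=I+\cos s\,W$ is invertible and
$S^0_0>(S^0_kS^0_k)^{1/2}$. This is an open condition, and it makes sense
also at $s=\pi/2$.

\begin{prop}\label{prop:system}
The reduced equations are equivalent to
\begin{equation}\label{eq:system}
\cJ^\mu D_\mu U+d\tan s\,\Pi U=\sin s\,Q(U),\qquad
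\cJ^\mu=S^\mu_\alpha J^\alpha=J^\mu+\cos s\,W^\mu_\alpha J^\alpha,
\end{equation}
where $Q$ is quadratic with constant coefficients. The $\cJ^\mu$ are
symmetric, and $\cJ^0$ is positive definite at admissible points.
\end{prop}
\begin{proof}
As $T$ is symmetric and trace-free in its last two indices,
\eqref{eq:reduced} says
\[ T_{0ij}-\tfrac12(T_{i0j}+T_{j0i})=0,\qquad T_{00j}-T_{kkj}=0, \]
that is, $S_\alpha^\mu J^\alpha(\nabla_\mu\psi_{ij},\nabla_\mu\psi_{0j})=0$.
By \eqref{eq:nabla},
\[ (\nabla_\mu\psi_{ij},\nabla_\mu\psi_{0j})
   =\cos^2s\,(D_\mu U+\tan s\,L_\mu U), \]
where $L_0=-I$ and
$L_kU=-(\delta_{ki}p_j+\delta_{kj}p_i,\ b_{kj}+\delta_{kj}\tr b)$. We
compute
\[ J^\mu L_\mu U=-(b_{ij},p_j)
   +\bigl(b_{ij}+\delta_{ij}\tr b,\ (d+1)p_j\bigr)=d\,\Pi U . \]
This gives \eqref{eq:system}, with $Q(U)=-W^\mu_\alpha J^\alpha L_\mu U$.
Finally, \eqref{eq:J} yields
\[ (\cJ^0Z,Z)\geq\bigl(S^0_0-(S^0_kS^0_k)^{1/2}\bigr)|Z|^2 .\qedhere \]
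\end{proof}

\subsection{Propagation of the constraints}
The next lemma is local in time, and plays no part in the estimates. It
lets us construct solutions of \eqref{eq:main} by solving
\eqref{eq:system}. From now on $N>d/2+1$ is a fixed integer.

\begin{lem}\label{lem:constraints}
Let $U$ be an admissible solution of \eqref{eq:system} of class $H^N$ on
$[s_0,\pi/2)$. If $K=0$ at $s_0$, then $K=0$ throughout.
\end{lem}
\begin{proof}
Put $E_\alpha=S_\alpha^\mu D_\mu$, and write $\simeq$ for equality modulo
undifferentiated components of $K$ with continuous coefficients. By
\eqref{eq:dtheta}, the tangential part of $\dd\dd\theta=0$ says that the
cyclic sum of
$\nabla_\rho(\nabla_\mu A_{\nu\lambda}-\nabla_\nu A_{\mu\lambda})$ over
$\rho,\mu,\nu$ vanishes. Contracting with four copies of $S$ and using
\eqref{eq:K}, we get
\begin{equation}\label{eq:bianchi}
E_\alpha K_{\beta\gamma\lambda}+E_\beta K_{\gamma\alpha\lambda}
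 +E_\gamma K_{\alpha\beta\lambda}\simeq0 .
\end{equation}
Let $y_{ij}=K_{ij0}$ and $z_{ijk}=K_{ijk}$. The definition of $K$ gives
$K_{0ij}+K_{ij0}+K_{j0i}=0$. So by \eqref{eq:reduced} the other components
of $K$ are determined by $K_{0ij}=-\frac12y_{ij}$ and $K_{0j0}=z_{kjk}$.
In each of the following lines we use \eqref{eq:bianchi} first with
$(\alpha,\beta,\gamma)=(0,i,j)$ and then with $(i,j,k)$:
\begin{align*}
E_0y_{ij}&\simeq-E_iz_{jkk}-E_jz_{kik}\simeq E_kz_{ijk},\\
2E_0z_{ijk}&\simeq-E_iy_{jk}-E_jy_{ki}\simeq E_ky_{ij}.
\end{align*}
This is a linear homogeneous symmetric system for $(y,z)$. The coefficient
of $\partial_s$ has the quadratic form
$S^0_0(|y|^2+2|z|^2)-2S^0_ky_{ij}z_{ijk}$, which is positive definite by
admissibility. The energy identity \eqref{eq:identity} applies, since $S$
is $C^1$ and, by $N\geq2$ and \eqref{eq:system}, $K$ is of class $H^1$.
Gronwall's inequality gives $y=z=0$.
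\end{proof}

\section{The energy estimate}\label{sec:energy}
Fix a background, and let $\breve U$ be the corresponding solution of
\eqref{eq:system}. It satisfies $D_k\breve U=0$. By Lemma
\ref{lem:background} it extends continuously to $[s_1,\pi/2]$ and is
admissible there. Choose $\delta>0$ so that every point of the compact set
\[ \cN=\{(s,U): s_1\leq s\leq\pi/2,\ |U-\breve U(s)|\leq\delta\} \]
is admissible. Implicit constants in this section depend only on the
background, $d$, and the number of derivatives. We write $V=U-\breve U$.

\begin{prop}\label{prop:energy}
There is $\epsilon_1>0$ with the following property. Let
$s_0\in[s_1,\pi/2)$, let $m\geq N$, and let $V(s_0)\in H^m$ satisfy
$\|V(s_0)\|_{H^N}<\epsilon_1$. Then \eqref{eq:system} has a solution of
class $H^m$ on $[s_0,\pi/2)$ with these data. It takes values in $\cN$,
and
\begin{equation}\label{eq:estimate}
\|V(s)\|_{H^m}\lesssim\|V(s_0)\|_{H^m}.
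\end{equation}
\end{prop}
\begin{proof}
Write $\cJ^0=I+\cos s\,\Lambda(U)$, with $\Lambda$ linear. Then
\begin{equation}\label{eq:key}
\tan s\,\cJ^0\Pi=\tan s\,\Pi+\sin s\,\Lambda(U)\Pi .
\end{equation}
So dividing \eqref{eq:system} by $\cJ^0$ leaves the singular term
unchanged:
\begin{equation}\label{eq:divided}
\partial_sU+\cB^k(s,U)D_kU+d\tan s\,\Pi U=F(s,U).
\end{equation}
Here $\cB^k=(\cJ^0)^{-1}\cJ^k$ and
$F=\sin s\,(\cJ^0)^{-1}(Q+d\,\Lambda\Pi U)$ are smooth on $\cN$, up to and
including $s=\pi/2$. Subtracting the equation for $\breve U$ gives
\begin{equation}\label{eq:V}
\partial_sV+\cB^k(s,U)D_kV+d\tan s\,\Pi V=F(s,U)-F(s,\breve U).
\end{equation}

Take smooth data first, and consider an interval starting at $s_0$ on
which the local solution satisfies $\|V\|_{C^1}\leq\delta$. For
$0\leq l\leq m$ let $V_l=D^lV$ be the $l$th spatial derivative. Since
$\Pi$ commutes with $D$,
\[ \partial_sV_l+\cB^kD_kV_l+d\tan s\,\Pi V_l=R_l . \]
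The remainder $R_l$ consists of $D^l(F(s,U)-F(s,\breve U))$, of products
of $D^n\cB$ and $D^{l-n}DV$ with $1\leq n\leq l$, and of curvature terms
bounded by $|V_{l-1}|$. Note that $D\cB=D(\cB(s,U)-\cB(s,\breve U))$. The
Moser inequalities \eqref{eq:moser}, the second applied to $D\cB$ and
$DV$, therefore give $\|R_l\|_{L^2}\lesssim\|V\|_{H^m}$.

Let $\mathcal E=\sum_{l\leq m}\int_{\Sphere^d}(\cJ^0V_l,V_l)$, which is
comparable to $\|V\|_{H^m}^2$. By \eqref{eq:identity},
\[ \frac{\dd\mathcal E}{\dd s}=\sum_{l\leq m}\int_{\Sphere^d}
   \bigl((D_\mu\cJ^\mu)V_l,V_l\bigr)+2(\cJ^0R_l,V_l)
   -2d\tan s\,(\cJ^0\Pi V_l,V_l). \]
The matrix $D_k\cJ^k$ is bounded. So is
$\partial_s\cJ^0=\Lambda(\cos s\,\partial_sU-\sin s\,U)$, because
\eqref{eq:divided} bounds $\cos s\,\partial_sU$. For the last term,
\eqref{eq:key} gives
\[ \tan s\,(\cJ^0\Pi V_l,V_l)
   =\tan s\,|\Pi V_l|^2+\sin s\,(\Lambda\Pi V_l,V_l)\geq-C|V_l|^2 . \]
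Hence $\dd\mathcal E/\dd s\leq C\mathcal E$. The interval has length at
most $\pi/2$, so \eqref{eq:estimate} holds on it.

With $m=N$, Sobolev's inequality now gives $\|V\|_{C^1}\leq C\epsilon_1$.
We choose $\epsilon_1$ to make this at most $\delta/2$. By continuity the
bound $\|V\|_{C^1}\leq\delta$ is never violated, and by Theorem
\ref{thm:local} the solution exists on $[s_0,\pi/2)$. For $H^m$ data,
approximate by smooth data. The bounds pass to the limit by continuous
dependence, and the solution continues as before.
\end{proof}

\section{The main theorem}\label{sec:main}
\begin{thm}[Stability of expanding solutions]\label{thm:main}
Let $\breve\phi$ be a spherically symmetric solution of \eqref{eq:main}
with $\zeta>-\frac1{d+1}$ for $t\geq t_1\geq0$, and let $N>d/2+1$ be an
integer. There is $\epsilon>0$, depending only on $\breve\phi$, $N$ and
$d$, with the following property. Let $t_1\leq t_0<t_2$, and let $\phi$ be
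a solution of \eqref{eq:main} of class $H^N$ on
$[t_0,t_2)\times\Sphere^d$ with
\begin{equation}\label{eq:small}
\jb{t_0}\,\|(\phi-\breve\phi)(t_0)\|_{H^N}<\epsilon .
\end{equation}
Then $\phi$ extends to a solution on $[t_0,\infty)\times\Sphere^d$. For
every $m\geq N$ such that $\phi(t_0)\in H^m$,
\begin{equation}\label{eq:decay}
\sup_{t\geq t_0}\,\jb t\,\|(\phi-\breve\phi)(t)\|_{H^m}
 \leq C_m\jb{t_0}\,\|(\phi-\breve\phi)(t_0)\|_{H^m},
\end{equation}
with $C_m$ independent of $\phi$ and $t_0$. In particular
$\sup_{t\geq t_0}\jb t\,\|\phi(t)\|_{C^l}<\infty$ for $l<m-d/2$, and so
for every $l$ if $\phi$ is smooth.
\end{thm}
\begin{proof}
From $S-\breve S=-S(A-\breve A)\breve S$ we have
\begin{equation}\label{eq:convert}
W-\breve W=-S\,\jb t(\phi-\breve\phi)\,\breve S,\qquad
\jb t(\phi-\breve\phi)=-A\,(W-\breve W)\,\breve A .
\end{equation}
The first formula expresses $V$ as a smooth function of
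$\jb t(\phi-\breve\phi)$ when the latter is small. The second expresses
$\jb t(\phi-\breve\phi)$ as a smooth function of $V$ on $\cN$. Both
functions vanish at zero, and their derivatives are bounded uniformly in
$s$. By Sobolev's inequality and \eqref{eq:moser}, for small $\epsilon$,
\[ \|V(s_0)\|_{H^m}\lesssim\jb{t_0}\|(\phi-\breve\phi)(t_0)\|_{H^m}
   \qquad(m\geq N). \]
So Proposition \ref{prop:energy} provides a solution $U$ of
\eqref{eq:system} on $[s_0,\pi/2)$ with values in $\cN$. By uniqueness it
agrees for $t<t_2$ with the solution defined by $\phi$, and hence $K=0$ at
$s_0$. By Lemma \ref{lem:constraints}, $S^{-1}-I$ solves \eqref{eq:main}
for all $t\geq t_0$, and it extends $\phi$. The second formula in
\eqref{eq:convert}, with \eqref{eq:moser} and \eqref{eq:estimate}, gives
\eqref{eq:decay}. The last assertion follows from Sobolev's inequality and
Lemma \ref{lem:background}.
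\end{proof}

\begin{rmk}
We explain how this contains \cite[Theorem 9.1]{Won14}, where $N>d+3$.
\begin{enumerate}
\item Derivatives are measured there by Lie derivatives along rotations.
These fields commute with $e_0$ and span $T\Sphere^d$, so the resulting
norms are equivalent to ours. Smallness is imposed on a weighted
Bel-Robinson energy, together with a pointwise condition on the induced
metric whose role is to make that energy coercive. Coercivity means that
the energy controls the square of the left side of \eqref{eq:small}.
\item The conclusion there is the $C^l$ bound with $l=N-\lceil d/2\rceil$.
For odd $d$ take $m=N$. For even $d$ this $l$ is the forbidden endpoint of
Sobolev's inequality, so $H^N$ regularity alone does not give the bound
even at $t_0$. There we take $m=N+1$. The additional derivative need not
be small, and for smooth solutions nothing is being assumed.
\item The background is given there on the open interval $t>t_1$. By
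\eqref{eq:integral} it extends to $t_1$ with $\zeta>-\frac1{d+1}$, unless
its Gauss map degenerates exactly at $t_1$. In that case one increases
$t_1$ slightly, in line with the convention of \cite[\S4.1]{Won14} that
data are posed strictly after such a time.
\end{enumerate}
\end{rmk}

\subsection{Geometric implications}
We now deduce Theorem \ref{thm:rough}. First, every expanding solution
$\{|x|=f(x^0)\}$ is eventually a background. Its unit normal has
$t=f'/\sqrt{1-f'^2}$, and its principal curvatures are $t'$ and
$\jb t/f$. Thus $t'=d+1-d\jb t/f$, and $f^d(f-\jb t)$ is constant. As
$f\to\infty$ we get $\zeta=f/\jb t-1\to0$ and $t'\to1$. Fix $t_0$ in this
regime. By Cauchy stability on a compact time interval, a small smooth
perturbation has an inverse Gauss map $X$ near $\{t=t_0\}$ for which
\eqref{eq:small} holds.

Extend $\phi$ by Theorem \ref{thm:main}. The closed form $\theta$ is exact
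near $\{t=t_0\}$, hence on $[t_0,\infty)\times\Sphere^d$. So $X$ extends
to an immersion of this region with mean curvature $d+1$. Let $\breve X$
be the inverse Gauss map of the background. Constants may now depend on
$t_0$ and on the solution.

\subsubsection{Extrinsic geometry}
Here we use the damping that was discarded earlier.

\begin{prop}\label{prop:shift}
There is a smooth map $a:\Sphere^d\to\Real^{1,d+1}$ such that, for every
$l$,
\[ \|(X-\breve X)(t)-a\|_{C^l}\lesssim\jb t^{-1}\log(2+t). \]
Moreover $X^0=t+O(1)$, so $M$ exists for all future Minkowski time.
\end{prop}
\begin{proof}
By \eqref{eq:V} and \eqref{eq:estimate},
$G=\partial_s\Pi V+d\tan s\,\Pi V$ is bounded in every $C^l$. We have
\[ \Pi V(s)=\Bigl(\frac{\cos s}{\cos s_0}\Bigr)^d\Pi V(s_0)
   +\int_{s_0}^s\Bigl(\frac{\cos s}{\cos r}\Bigr)^dG(r)\,\dd r . \]
The ratios are at most $1$ and $d\geq1$, so
$\|\Pi V\|_{C^l}\lesssim\jb t^{-1}\log(2+t)$. Since
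$\partial_t\xi=\cos s\,e_0$, \eqref{eq:convert} gives
\[ \partial_t(X-\breve X)=\cos s\,(\phi-\breve\phi)e_0
   =-(1+\zeta-\eta)\cos^2s\;A(W-\breve W)e_0 . \]
The frame components of $(W-\breve W)e_0$ are linear in $\Pi V$, and the
vectors $\cos s\,e_\alpha$ have bounded Cartesian components. The right
side is therefore $O(\jb t^{-2}\log(2+t))$ in $C^l$, and integrating
proves the first claim. Likewise
$\partial_t(\breve X-\xi)=O(\jb t^{-d-1})$ by Lemma \ref{lem:background}.
Hence $X-\xi$ is bounded.
\end{proof}

For $l=0$ the bounds on $G$ and $V(s_0)$ are $O(\epsilon)$. So
$X-\breve X$ stays within $C\epsilon$ of its initial value, with $C$
depending only on $t_0$, $N$, $d$ and the background.

\subsubsection{Causal geometry}
Consider a future-directed causal curve in $M$ with velocity $w$. Its
Gauss image has velocity $v=Sw$. As $\cN$ is compact and admissible,
$v^0=S^0_\alpha w^\alpha\gtrsim w^0\gtrsim|v|$. Hence $s$ increases along
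the curve, and $|\dd\omega/\dd s|\lesssim1$. If the curve is future
inextendible, then $s\to\pi/2$, and $\omega$ has a limit $\omega_\infty$
with $\dist(\omega,\omega_\infty)\lesssim\jb t^{-1}$.

The slices of $\dS$ have radius $\jb t$, and $A\to I$. So a tube of fixed
spatial size around the curve lies in
$\{\dist(\omega,\omega_\infty)\leq R\jb t^{-1}\}$ for some $R$. On this
set Proposition \ref{prop:shift} gives
\[ \bigl|X-\bigl(\breve X+a(\omega_\infty)\bigr)\bigr|
   \lesssim\jb t^{-1}\bigl(R+\log(2+t)\bigr)\longrightarrow0 \]
in Cartesian components. At corresponding points $M$ and
$\breve M+a(\omega_\infty)$ have the same normal, and by \eqref{eq:decay}
their first and second fundamental forms differ by $O(\jb t^{-1})$. This
proves Theorem \ref{thm:rough}.

\subsubsection{Intrinsic geometry}
Finally, $M$ is future causally geodesically complete. Along a causal
geodesic $\nabla_vw=0$, so
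\[ \dot w^0=-\sin s\,v^iw^i\leq C\cos s\,(w^0)^2, \]
where we used $v=w+O(w^0\cos s)$. Since $\dot s=v^0\cos s$, we get
$\dd w^0/\dd s\leq Cw^0$, and $w^0$ is bounded. Then
$\dot s\lesssim\cos s$, and reaching $s=\pi/2$ takes infinite affine time.

\section{Discussion and open problems}
The proof rests on the identity $J^\mu L_\mu=d\,\Pi\geq0$, which also
accounts for the rate in \eqref{eq:decay}. Had we put
$\psi=\cos^\sigma s\,W$, the singular term would have been
$\tan s\,(d\,\Pi+1-\sigma)$. For $d\geq2$ the projection $\Pi$ has a
kernel, so $\sigma=1$ is the largest exponent giving a good sign. It is
also the smallest for which the nonlinear terms have bounded coefficients.

The problems left open in \cite{Won14}, on perturbations of the static
cylinder and of collapsing solutions, are not reached by this argument. In
the first case $S$ is not invertible, and in the second it is unbounded.
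In neither does the background stay in a compact admissible set.

\appendix
\section{Review of symmetric hyperbolic systems}\label{app}
All fields below are sections of tensor bundles over $\Sphere^d$. If the
$\cJ^\mu$ are symmetric and $C^1$, and $Z$ is of class $H^1$, then
integration by parts gives
\begin{equation}\label{eq:identity}
\frac{\dd}{\dd s}\int_{\Sphere^d}(\cJ^0Z,Z)
 =\int_{\Sphere^d}\bigl((D_\mu\cJ^\mu)Z,Z\bigr)+2(\cJ^\mu D_\mu Z,Z).
\end{equation}

We use Sobolev's embedding $H^m\subset C^l$ for $l<m-d/2$, and the Moser
inequalities \cite[Ch.~13, \S3]{Tay11}
\begin{equation}\label{eq:moser}
\begin{split}
\|G(V)\|_{H^m}&\lesssim\|V\|_{H^m},\\
\|D^nf\otimes D^lh\|_{L^2}&\lesssim
 \|f\|_{L^\infty}\|h\|_{H^{n+l}}+\|h\|_{L^\infty}\|f\|_{H^{n+l}} .
\end{split}
\end{equation}
In the first, $|V|\leq\delta$, $G$ is smooth on the closed $\delta$-ball
with $G(0)=0$, and the constant depends only on $m$, $d$, $\delta$ and
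bounds for finitely many derivatives of $G$.

The local theory is the following; see \cite{Kat75},
\cite[Ch.~2]{Maj84} and \cite[Ch.~16, \S\S1--2]{Tay11}. It passes from
flat space to bundles over the sphere by finite speed of propagation.

\begin{thm}\label{thm:local}
Consider $\cJ^\mu(s,U)D_\mu U=G(s,U)$, where the coefficients are smooth
on an open set $\mathcal O$, the $\cJ^\mu$ are symmetric, and $\cJ^0$ is
positive definite. Let $m>d/2+1$. Data in $H^m$ with values in
$\mathcal O$ launch a unique maximal solution of class $H^m$. On compact
time intervals it depends continuously on the data. It continues past any
finite time up to which it stays in a compact subset of $\mathcal O$ with
bounded $C^1$ norm. In particular, smooth data give smooth solutions.
\end{thm}

We apply this only on the set of admissible points with $|s|<\pi/2$, where
\eqref{eq:system} has no singularity.

\end{document}
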